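\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\Theta}
\newcommand{\unit}{\mathrm{unit}}
\newenvironment{pf}{\noindent Proof: }{\hfill$\Box$\medskip}

\begin{document}
\title{From blown up points to versal families of Kato surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moving the $n$ blown up points of a Kato surface of intermediate type produces $2n$ infinitesimal deformations. G.~Dloussky proved that they form a base of $H^1(\T)$ outside a non empty hypersurface of the parameter space, and described how this hypersurface meets the strata. We give a short proof of his theorem. The hypersurface is the zero set of a determinant, it avoids Inoue-Hirzebruch surfaces, and we find points on it by solving a polynomial equation in one variable.
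\end{abstract}

\tableofcontents

\section{Introduction}

A primary Hopf surface is built from an invertible contraction of $(\C^2,0)$. If the contraction is instead the composition of $n\ge1$ blowing-ups with an invertible germ $\sigma$, the same construction gives a Kato surface, that is, a minimal compact surface with $b_2=n$ containing a global spherical shell (GSS) \cite{Ka,D1}. Keep $\sigma$ fixed and let each blown up point slide on its exceptional curve. The result is a family over a domain $B_J\subset\C^n$, stratified by the configuration of the rational curves. The $i$-th point defines two cocycles: $\theta^i$ moves it along its curve, and $\mu^i$ moves it off the curve. Two questions arise.
\begin{description}
\item{(1)} Do these $2n$ cocycles give a base of $H^1(\T)$ at a general point of every stratum?
\item{(2)} What is the locus where they do not?
\end{description}

\noindent{\bf Known results}:
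\begin{itemize}
\item Both questions are answered by the main theorem of Dloussky \cite{D2}, which is Theorem \ref{main} below.
\item Teleman \cite{Te} gives a general criterion for the bad locus to be a divisor containing the parameters of surfaces with vector fields. It requires these parameters to form a set of codimension at least two.
\item Nakamura \cite{N} proved that $H^2(\T(-\log D))=0$. The dimension of $H^1(\T(-\log D))$ was computed by Bruasse with foliations (appendix of \cite{D2}), and more directly by Fujiki and Pontecorvo \cite{FP}.
\item Intermediate surfaces with twisted vector fields are characterized in the work of Dloussky and Oeljeklaus \cite{DO}, Favre \cite{Fav}, and Oeljeklaus and Toma \cite{OT}. For surfaces with one tree, \cite{D3} computes the twisting coefficient from the blown up points.
\end{itemize}

\noindent{\bf Motivation}: The proof in \cite{D2} combines Teleman's criterion, Favre's normal forms, the versal families of \cite{OT}, Baum-Bott formulas, and a study of the twisting coefficient near the boundary of each stratum. None of these is needed. Besides the construction of Kato surfaces, we use only textbook theorems: Hartogs extension, Serre duality, Riemann-Roch and base change.

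\medskip
\noindent{\bf Main results}: The notations are explained in Section 2 and at the start of Section 3.

\begin{Th}[Dloussky]\label{main}
Let $(S,C_0)$ be a marked Kato surface of intermediate type with $b_2(S)=n$, and let $\Phi:\mathcal S_{J,\sigma}\to B_J$, $J=I_\infty(C_0)$, be its large family. Put $Z=\{a\in B_J\mid h^0(S_a,\T)>0\}$. There is a non empty hypersurface $T\subset B_J$ containing $Z$ such that, for $a\notin T$,
\begin{description}
\item{a)} the classes $[\theta^i],[\mu^i]$, $0\le i\le n-1$, form a base of $H^1(S_a,\T)$;
\item{b)} the classes $[\theta^i]$ with $O_i$ generic form a base of $H^1(S_a,\T(-\log D_a))$.
\end{description}
Furthermore, for every stratum $B_{J,M}$,
\begin{description}
\item{i)} $T\cap B_{J,M}$ is empty or is a hypersurface of $B_{J,M}$;
\item{ii)} if $B_{J,M}$ is not a point and one of its surfaces has a non zero twisted vector field, then $T\cap B_{J,M}$ is non empty. It contains $Z\cap B_{J,M}$.
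\end{description}
\end{Th}

The strata reduced to a point are the Inoue-Hirzebruch surfaces. They have twisted vector fields but lie outside $T$, here as in \cite{D2}, where their exclusion from ii) is implicit. The germ $\sigma$ is not assumed to be linear or polynomial.

We keep two ideas from \cite{D2}: the degeneration of each stratum to an Inoue-Hirzebruch surface, and the tangency argument of Lemma \ref{tangent}. The simplification comes from Propositions \ref{det} and \ref{exist}. The first makes the inclusion $Z\subset T$ automatic, with no information on the codimension of $Z$. The second finds points of $Z$ by moving a single blown up point. Known intermediate statements are credited where they occur and are proved again.

\section{Surfaces with GSS and their large families}

\subsection{The construction}

We recall the construction of \cite{Ka,D1,D2}. The data are an integer $n\ge2$, a non empty set $J\subset\{0,\dots,n-1\}$, and an invertible germ $\sigma=(\sigma_1,\sigma_2)$ of $(\C^2,0)$, normalized by $\partial_1\sigma_2(0)=0$. Indices run over $\Z$, and all data are $n$-periodic.

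A blown up ball $W_i$, with exceptional curve $C_i$, has two standard charts $(u_i,v_i)$ and $(u_i',v_i')$. For $a\in\C^n$, let $O_i\in C_i$ be the point $(a_i,0)$ of the first chart if $i\notin J$, and of the second if $i\in J$. We always write $(x,y)$ for this chart translated to $O_i$, so that $C_i=\{y=0\}$. The surface $W_i$ is the blowing-up of a ball $V_{i-1}$ centred at $O_{i-1}$, and the projection $f_i:W_i\to V_{i-1}$ is
$$f_i(x,y)=\bigl((x+a_i)y,\ y\bigr)\quad(i\notin J),\qquad f_i(x,y)=\bigl(y,\ (x+a_i)y\bigr)\quad(i\in J),$$
followed by $\sigma$ when $i\equiv0$ mod $n$. The germ $F_i=f_{i+1}\circ\cdots\circ f_{i+n}$ at $O_i$ has a triangular linear part, with eigenvalues $0$ and
$$t(a)=\partial_2\sigma_2(0)\prod_{j\in J}a_j .$$
Put $B_J=\{a\in\C^n\mid |t(a)|<1\}$. For $a\in B_J$, all the germs $f_i$ are contractions for suitable hermitian norms. Choose small balls $V_i\Subset W_i$ for these norms and slightly smaller balls $V_i'$. Put $U_i=W_i\setminus\overline{V_i'}$, and identify the shell $V_i\setminus\overline{V_i'}\subset U_i$ with its inverse image by $f_{i+1}$ in $U_{i+1}$. With indices taken mod $n$, this gives the compact surface $S_a$ and its {\bf Enoki covering} $(U_i)$.

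The surface does not change when the balls are shrunk, and it satisfies $c_2=-c_1^2=n$. The balls can be chosen locally independent of $a$, which gives the {\bf large family} $\Phi:\mathcal S_{J,\sigma}\to B_J$. A marked intermediate surface $(S,C_0)$ is a fibre of such a family, where $\sigma$ is its gluing germ and $J=I_\infty(C_0)$ is the set of $i$ for which its point $O_i$ is the origin of the second chart. We shall only use that $n\ge2$ and $J\ne\emptyset$.

For $h\le i$, the strict transform of $C_h$ in $W_i$ is still called $C_h$. Let $\Gamma_i$ be the germ at $O_i$ of the union of these curves. Either $\Gamma_i=C_i$, and $O_i$ is called {\bf generic}, or $\Gamma_i$ has two smooth transversal branches, and we call $O_i$ a {\bf corner}. The $C_h$ induce $n$ rational curves in $S_a$, whose union $D_a$ has normal crossings.\footnote{$D_a$ is the maximal divisor when $a\notin Z$: the only Kato surfaces with a further curve are the parabolic Inoue surfaces, and these have a vector field.} The surface is {\bf Enoki} if all the $O_i$ are generic, {\bf Inoue-Hirzebruch} if all are corners, and {\bf intermediate} otherwise.

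We record three consequences of the formulas.
\begin{description}
\item{(P1)} The germ $f_i$ contracts $C_i$, is injective elsewhere, and has jacobian $y\cdot\unit$. Moreover $f_i^{-1}(\Gamma_{i-1})=\Gamma_i$, so $f_i^*$ preserves forms with logarithmic poles along these curves.
\item{(P2)} $O_i\in C_{i-1}$ if and only if $i\in J$ and $a_i=0$. If $O_i\in C_h$ with $h<i$, then $O_{h+1},\dots,O_i$ all lie on $C_h$. Hence there is a corner if and only if $t(a)=0$.
\item{(P3)} Suppose $t(a)=0$. If a vector $\xi$ of holomorphic germs satisfies $\xi(0)=0$ and $\xi\circ F_i=R\,\xi$, with $R$ an invertible holomorphic matrix, then $\xi=0$. Indeed $\xi\circ F_i^2$ has the same order at $0$ as $\xi$, while $F_i^2$ has no linear part.
\end{description}

\subsection{The strata}

Two parameters belong to the same {\bf stratum} if they satisfy the same incidence relations $O_i\in C_h$. This amounts to fixing the sequence of self-intersections in the universal cover,
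\begin{equation}\label{self}
C_h^2=-1-\#\{i\ge h\mid O_i\in C_h\}.
\end{equation}
The intersection matrix $M$ is then fixed, and the stratum is denoted by $B_{J,M}$. For $a\in B_J$ put
$$A(a)=\{b\in B_J\mid b_j=a_j\text{ whenever $O_j$ is a corner for }a\}.$$
By (P2), this is a whole affine subspace if $t(a)=0$, and the star-shaped domain $B_J$ otherwise. In both cases it is a connected manifold.

\begin{Lem}\label{strata}
The stratum of $a$ is the complement in $A(a)$ of finitely many hyperplanes $\{b_i=\text{constant}\}$. Moreover $A(a)$ contains the parameter of an Inoue-Hirzebruch surface.
\end{Lem}
\begin{pf}
The relation $O_i\in C_h$ says that each of $O_{h+1},\dots,O_i$ is placed where $C_h$ crosses the new exceptional curve. If it can hold at all, it prescribes $b_{h+1},\dots,b_i$ and involves no other coordinate. So $A(a)$ is the set where the relations of $a$ persist. If a point of $A(a)$ satisfies a new relation, it satisfies a new relation $O_i\in C_h$ for which $O_{i-1}\in C_h$ already holds at $a$. There are finitely many of these mod $n$, and on $A(a)$ each is impossible or prescribes $b_i$ alone.

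Now take $b\in A(a)$ with as many corners as possible. It has at least one, because either $a$ has one or $0\in A(a)$. If $b$ also had a generic point, we could choose $O_i$ generic with $O_{i-1}$ a corner. The two branches at $O_{i-1}$ cross $C_i$ at distinct points, and our chart omits only one point of $C_i$. Changing $b_i$ would therefore create a further corner without leaving $A(b)\subset A(a)$.
\end{pf}

\section{Infinitesimal deformations}

The cocycle $\theta^i$ (resp.\ $\mu^i$) of the Enoki covering equals $\partial/\partial x$ (resp.\ $\partial/\partial y$) on the shell around $O_i$, and $0$ on the other shells. These cocycles define sections of $R^1\Phi_*\T$, where $\T$ is the sheaf of vertical vector fields. If $O_i$ is generic, $\theta^i$ is tangent to $D_a$.

\begin{Def}
$T$ is the set of $a\in B_J$ for which the $2n$ classes $[\theta^i],[\mu^i]$ are not a base of $H^1(S_a,\T)$.
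\end{Def}

\subsection{Dimensions}

The following formulas are known (see \cite{N,FP} and the appendix of \cite{D2}).

\begin{Lem}\label{dim}
Let $l$ be the number of generic points among $O_0,\dots,O_{n-1}$. On $S_a$ we have
$$h^2(\T)=0,\qquad h^1(\T)=2n+h^0(\T),\qquad h^1(\T(-\log D_a))=l+h^0(\T(-\log D_a)).$$
\end{Lem}
\begin{pf}
Let $\phi$ be a global section of $\Omega^1(\log D_a)\otimes K$. By Hartogs' theorem, its restriction to the $i$-th shell extends to a section $\phi_i$ of $\Omega^1(\log\Gamma_i)\otimes K$ on $V_i$. By analytic continuation $\phi_i=f_i^*\phi_{i-1}$. The jacobian of $f_i$ vanishes at $O_i$, so by (P1) the map $f_i^*$ strictly increases the vanishing order at the origin of such a section. Periodicity forces $\phi=0$. Since $\Omega^1\subset\Omega^1(\log D_a)$, Serre duality gives $h^2(\T)=h^2(\T(-\log D_a))=0$.

By Riemann-Roch, $\chi(\T)=(7c_1^2-5c_2)/6=-2n$. The quotient $\T/\T(-\log D_a)$ is the direct sum of the normal bundles of the $n$ immersed rational curves. By (\ref{self}), its Euler characteristic is
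$$\sum_{h=0}^{n-1}(1+C_h^2)=-\sum_{i=0}^{n-1}\#\{\text{branches of }\Gamma_i\}=-(2n-l).$$
Hence $\chi(\T(-\log D_a))=-l$.
\end{pf}

\subsection{A local equation for $T$}

We use the usual determinantal construction of theta divisors.

\begin{Prop}\label{det}
The set $T$ contains $Z$ and is locally the zero set of one holomorphic function.
\end{Prop}
\begin{pf}
On $Z$ we have $h^1(\T)>2n$, so $Z\subset T$.

Fix $a\in B_J$. The base change theorem \cite[Chap.~III]{BS} provides, near $a$, a bounded complex $E^\bullet$ of free $\mathcal O$-modules of finite rank which computes $R^q\Phi_*\T$, and whose fibre at each point $b$ computes $H^q(S_b,\T)$, compatibly with restriction. After splitting off acyclic summands we may assume that its differentials vanish at $a$. Then $E^q$ has rank $h^q(S_a,\T)$. By Lemma \ref{dim}, the complex reduces to $\delta:E^0\to E^1$, with ${\rm rk}\,E^1={\rm rk}\,E^0+2n$.

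Lift the $2n$ sections $[\theta^i],[\mu^i]$ of ${\rm Coker}\,\delta$ to $E^1$. Together with $\delta$ they give a square matrix
$$E^0\oplus\mathcal O^{2n}\longrightarrow E^1 .$$
It is invertible at $b$ if and only if the $2n$ classes span $H^1(S_b,\T)$. As $h^1(S_b,\T)\ge2n$, this means $b\notin T$. Its determinant is the required function.
\end{pf}

\subsection{Inoue-Hirzebruch surfaces}

Recall that a holomorphic vector field on a ball lifts holomorphically to the blowing-up of the centre if it vanishes there, and that the lift is then tangent to the exceptional curve. Otherwise the lift has a pole along the whole exceptional curve. The next lemma condenses an argument of \cite[\S3.3]{D2}.

\begin{Lem}\label{tangent}
For $i\in\Z$, let $X_i$ be a holomorphic vector field on $W_i$ and $c_i$ a constant vector field on $V_i$, with $X_{i+1}=f_{i+1}^*(X_i-c_i)$. Then $c_i=X_i(O_i)$, and $X_i$ is tangent to all the curves $C_h$ of $W_i$. In particular $c_i=0$ if $O_i$ is a corner.
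\end{Lem}
\begin{pf}
As $X_{i+1}$ is holomorphic, $c_i=X_i(O_i)$ and $X_{i+1}$ is tangent to $C_{i+1}$, for all $i$. We continue by induction on $i-h$. Suppose that $X_i$ is tangent to a curve $C_h$ through $O_i$. If $h=i$, then $c_i$ is a multiple of $\partial/\partial x$. If $h<i$, then $X_i$ is tangent to two transversal curves at $O_i$, so $c_i=0$. In both cases $X_i-c_i$ is tangent to $C_h$, and so is its lift $X_{i+1}$.
\end{pf}

\begin{Prop}\label{IH}
If $S_a$ is an Inoue-Hirzebruch surface, then $a\notin T$.
\end{Prop}
\begin{pf}
Suppose $\sum(\alpha_i[\theta^i]+\beta_i[\mu^i])=0$. The first \v Cech cohomology group of any covering injects into $H^1$, so this cocycle is the coboundary of vector fields $X_i$ on $U_i$. They extend to $W_i$ by Hartogs' theorem. Lemma \ref{tangent} applies with $c_i=\alpha_i\partial_x+\beta_i\partial_y$ and shows that all the coefficients vanish. By Lemma \ref{dim}, it remains to prove that $h^0(\T)=0$.

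At each $O_i$ choose coordinates with $\Gamma_i=\{z_1z_2=0\}$ and $C_i=\{z_2=0\}$. Up to units, the components of $f_i$ are monomials. The matrix of exponents is $Q=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ if $O_i\in C_{i-1}$, and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ otherwise. The first case occurs by (P2). So the matrix of exponents $P$ of $F=F_0$ dominates a positive power of $Q$ entry by entry, and its spectral radius exceeds $1$. Since $\det P=\pm1$, the number $1$ is not an eigenvalue of $P$.

By Hartogs' theorem and Lemma \ref{tangent}, a global vector field gives a germ $X=\xi_1z_1\partial_1+\xi_2z_2\partial_2$ with $F^*X=X$. This equation reads $\xi\circ F=R\,\xi$, where $R=\bigl(z_q\partial_q\log(z_p\circ F)\bigr)_{p,q}$ is holomorphic and $R(0)=P$. Hence $\xi(0)=0$, and $\xi=0$ by (P3).
\end{pf}

\section{The hypersurface $T$}

\subsection{Twisted vector fields}

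Let $S_a$ be intermediate. Fix $i$ such that $O_{i-1}$ is a corner and $O_i$ is generic, and put $F=F_i$. By (P1), $F$ contracts $\{y=0\}$, is injective elsewhere, and
$$y\circ F=y^k\cdot\unit,\qquad \det DF=y^m\cdot\unit .$$
The integers $k$ and $m$ are determined by the incidence relations, hence by the stratum. We have $k\ge2$, because $y\circ f_{i+1}\circ\cdots\circ f_{i+n-1}$ vanishes on two branches. We have $m\ge k$, because $y$ divides $x\circ F$.

Write $y\circ F=cy^ke^g$ with $g(0)=0$. Since $F$ is a contraction, B\"ottcher's formula
$$w=y\exp\sum_{N\ge0}k^{-N-1}g\circ F^N$$
converges. It gives coordinates $(x,w)$ such that
\begin{equation}\label{bott}
w\circ F=cw^k,\qquad F^*\frac{dw}{w}=k\,\frac{dw}{w}.
\end{equation}

A {\bf twisted vector field} is a section of $\T\otimes L$, where $L$ is a flat line bundle. The condition in the next lemma is the known condition $(k-1)\mid\mathfrak s$ on Favre's normal form, where $\mathfrak s=m-k+1$ \cite{DO,Fav,OT}.

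\begin{Lem}\label{divide}
If $S_a$ has a non zero twisted vector field, then $k-1$ divides $m$.
\end{Lem}
\begin{pf}
By Hartogs' theorem we get vector fields $X_h$ on $W_h$ with $X_{h+1}=f_{h+1}^*X_h$ and $X_{h+n}=\lambda X_h$, for some $\lambda\in\C^\star$. By Lemma \ref{tangent}, $X=X_i$ is tangent to $C_i$ and has three zeros on it: the point $O_i$ and the two crossings with earlier curves. So $X$ vanishes on $C_i$, and near $O_i$
$$X=wY,\qquad Y=\alpha\,\partial_x+\beta\,\partial_w,\qquad X\circ F=\lambda\,DF\cdot X,$$
with $\alpha,\beta$ holomorphic.

We claim that $\beta=0$. If $\beta(0)\ne0$, then $Y$ is transversal to $\{w=0\}$ and has a first integral $H$ with $H(x,0)=x$. Then $H\circ F$ is also a first integral. It vanishes on the transversal $\{w=0\}$, hence identically, which is absurd since $F$ is open outside this curve. So $\beta(0)=0$. The second component of our equation is $\beta\circ F=\lambda k\beta$, and the claim follows from (P3).

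Thus $X=\varphi\,\partial_x$ with $\varphi\ne0$. By (\ref{bott}) we have $\partial_x(x\circ F)=w^{m-k+1}\cdot\unit$, so
\begin{equation}\label{phi}
\varphi\circ F=w^{m-k+1}\varphi\cdot\unit .
\end{equation}
Let $E$ be the union of the branches of $\{\varphi=0\}$ other than $\{w=0\}$, and let $d$ be the degree of $w$ on $E$. By (\ref{phi}), $F(E)\subset E$. For small $\varepsilon\ne0$, the map $F$ sends the $kd$ points of $E$ where $cw^k=\varepsilon$ injectively to the $d$ points where $w=\varepsilon$. Hence $d=0$, that is, $\varphi=w^p\cdot\unit$ for some $p$. Now (\ref{phi}) gives $m=(p+1)(k-1)$.
\end{pf}

\subsection{Existence of surfaces with vector fields}

As in \cite{DO,DOT}, a vector field will be obtained by dividing a logarithmic $1$-form by a meromorphic $2$-form. We move $O_i$ until $F^*$ multiplies both forms by the same constant.

\begin{Prop}\label{exist}
If $k-1$ divides $m$, the stratum of $a$ contains a point of $Z$.
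\end{Prop}
\begin{pf}
Put $r=m/(k-1)$. This integer is at least $2$, since $m\ge k$. Define germs of $2$-forms at the points $O_h$, $i\le h\le i+n$, by
$$\eta_i=y^{-r}dx\wedge dy,\qquad \eta_{h+1}=f_{h+1}^*\eta_h .$$
The divisor of $\eta_h$ is supported on $\Gamma_h$. As $rk-m=r$, we have $\eta_{i+n}=\eta_i\cdot\unit$.

\smallskip
1) {\it Each $\eta_h$ has a pole along every branch of $\Gamma_h$.} This is true for $h=i$. Assume it for some $h<i+n$. The poles of $\eta_h$ are not all simple: otherwise $\eta_h$ would be logarithmic, hence so would $\eta_{i+n}$, contrary to $r\ge2$. So the sum $\nu$ of their orders is at least $2$. Then $\eta_{h+1}$ has a pole of order $\nu-1\ge1$ along $C_{h+1}$, and it keeps its poles along the earlier curves.

\smallskip
2) {\it Choice of the parameter.} Replace $a_i$ by a variable $s$ and keep the other coordinates. Among $f_{i+1},\dots,f_{i+n}$, only $f_{i+n}=f_i$ changes. By 1),
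$$\eta_{i+n-1}=\ell_1^{-r_1}\ell_2^{-r_2}\,dx\wedge dy\cdot\unit,\qquad r_1,r_2\ge1,\quad r_1+r_2-1=r,$$
where $\ell_1,\ell_2$ are equations of the two branches at the corner. This form does not depend on $s$. For $p=1,2$, the holomorphic function $(\ell_p\circ f_i)/y$ takes at the origin the value
$$e_p(s)=d\ell_p(0)\cdot\partial_yf_i(0).$$
The vector $\partial_yf_i(0)$ is $(s,1)$ or $(1,s)$, up to a fixed invertible linear map. Therefore $e_1,e_2$ are linearly independent affine functions of $s$. Their zeros are the values for which $O_i$ becomes a corner, so by Lemma \ref{strata} the parameter stays in the stratum when $e_1(s)e_2(s)\neq0$. For such $s$, since the value of $(\det Df_i)/y$ at the origin is independent of $s$,
$$F^*\eta_i=\kappa(s)\,e^{\psi}\eta_i,\qquad \psi(0)=0,\qquad \kappa(s)=\frac{\gamma}{e_1(s)^{r_1}e_2(s)^{r_2}},$$
where $\gamma\ne0$ is a constant. The denominator is a non constant polynomial, so it takes the value $\gamma/k$ at some $s$. This $s$ defines a point $b$ of the stratum, at which $\kappa=k$.

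\smallskip
3) {\it The vector field.} At the parameter $b$, the form $\eta=\exp\bigl(\sum_{N\ge0}\psi\circ F^N\bigr)\eta_i$ satisfies $F^*\eta=k\eta$. Define $X_i$ by $\eta(X_i,\cdot)=dw/w$, and put $X_{h+1}=f_{h+1}^*X_h$. By (\ref{bott}), $X_{i+n}=X_i$.

The $1$-form $\eta_h(X_h,\cdot)$ is a unit times a pull-back of $dw/w$, so it has at most simple poles along $\Gamma_h$. By 1), every germ $X_h$ is therefore holomorphic. Shrink the balls so that $X_h$ is defined on $V_h$. Its lift to $W_{h+1}$ is holomorphic at $O_{h+1}$, hence everywhere. These lifts glue to a non zero vector field on $S_b$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

Assertion a) is the definition of $T$, and $Z\subset T$ by Proposition \ref{det}.

Let $a\notin T$. Then $h^0(\T)=0$, so $h^1(\T(-\log D_a))=l$ by Lemma \ref{dim}. The $l$ logarithmic classes $[\theta^i]$ with $O_i$ generic are independent, because their images in $H^1(S_a,\T)$ are. This proves b).

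For any $a\in B_J$, the connected manifold $A(a)$ contains a point outside $T$, by Lemma \ref{strata} and Proposition \ref{IH}. By Proposition \ref{det}, $T\cap A(a)$ is then empty or a hypersurface of $A(a)$. The stratum of $a$ is open in $A(a)$, which proves i). Taking $t(a)\ne0$, we see that $T$ itself is empty or a hypersurface of $B_J$.

To see that $T$ is non empty, pick $j\in J$ and put $a_j=0$. Choose $a_{j+1},\dots,a_{j+n-1}$ successively so that the corresponding points are generic. Since $n\ge2$, the surface is intermediate. For $i=j+1$, the function $y\circ f_{i+1}\circ\cdots\circ f_{i+n-1}$ vanishes to order one on both branches at the corner $O_{j+n}$. Hence $k=2$, and Proposition \ref{exist} gives a point of $Z\subset T$.

For intermediate strata, ii) follows from Lemma \ref{divide} and Proposition \ref{exist}. Finally, $T$ always meets the Enoki stratum $\{t\ne0\}$. Otherwise this non empty hypersurface would contain one of the hyperplanes $\{a_j=0\}$, $j\in J$. Such a hyperplane is a union of strata by (P2), and this contradicts i). \hfill$\Box$

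\subsection{An example with $b_2=2$}

Take $n=2$, $J=\{0\}$ and $\sigma={\rm Id}$. On the intermediate stratum $\{a_0=0,\ a_1\ne0\}$ we have
$$F(x,y)=\bigl(y,\ (x+a_1)y^2\bigr),\qquad k=m=r=2,\qquad \kappa=-a_1^{-2}.$$
The equation $\kappa=k$ becomes $a_1^2=-1/2$. These are the two parameters with a vector field found in \cite[\S4.3]{D2}.

\end{document}
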